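\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Secant varieties of Segre-Grassmann varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{a,b}$ be the product $\PP^{a-1}\times\Gr(2,b)$ in its
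Segre-Pl\"ucker embedding. We classify the defective secant varieties
of $X_{a,b}$ when $b$ exceeds an absolute constant and
$2\le a\le b^2/2000$. This solves Waring's problem for general systems
of $a$ skew-symmetric bilinear forms in this range. We also obtain
uniqueness of decompositions almost up to the generic rank.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ and $B$ be complex vector spaces of dimensions $a\ge2$ and
$b\ge4$, and let
\[
X_{a,b}=\PP(A)\times\Gr(2,B)\subset\PP(A\otimes\Lambda^2B)
\]
be the variety of tensors $z\otimes(p\wedge q)$. The linear spans of
$r$-tuples of its points sweep out a dense subset of the secant
variety $\Sec_rX_{a,b}$. Throughout the paper we put
\[
N=\tbinom b2,\qquad n=\dim\Gr(2,B)=2b-4.
\]
The expected dimension of $\Sec_rX_{a,b}$ is $\min\{r(n+a),aN\}-1$, and
the secant variety is \emph{defective} if its dimension is smaller. Our
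goal is to decide when this happens.

The least $r$ for which $\Sec_rX_{a,b}$ fills the ambient space is the
\emph{generic rank}. It is the smallest number of decomposable forms
whose span contains $a$ general skew-symmetric bilinear forms in $b$
variables. Computing it is the bilinear case of Waring's problem for
systems of skew-symmetric forms, studied by Abo and Wan \cite{aw}.
See \cite{bbcc} for linear systems of tensors in general and
\cite{ah,aop} for the parallel problems on Veronese and Segre varieties.

The best general estimate known to us is that of Taveira Blomenhofer
and Casarotti \cite{tbc}. It shows that $\Sec_rX_{a,b}$ is not
defective when $r$ differs from $aN/(n+a)$ by at least $n+a$. This
leaves open about $2(n+a)$ values of $r$, including those that
determine the generic rank. Two infinite families of defective cases
are known.

\begin{ex}
\label{ex:nets}
Let $a=3$, $b\equiv3\bmod4$ and $r=(3b-1)/4$. Then $\Sec_rX_{3,b}$ is
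expected to fill its ambient space, but it does not \cite{aw}. This is
a skew-symmetric version of the examples in \cite{ottaviani,strassen}.

To see why, identify $A$ with $\mathfrak{so}_3$ and $\Lambda^2B$ with
$\mathfrak{so}_b$. The Kronecker product turns a tensor into a
$3b\times3b$ matrix, of rank $4$ on $X_{3,b}$ and hence singular on
$\Sec_rX_{3,b}$. On the other hand, the orthogonal representation
$\CC^3\oplus(\CC^2\oplus\CC^2)^{(b-3)/4}$ of $\mathfrak{so}_3$ gives a
tensor whose matrix is the split Casimir operator. Up to a common
nonzero factor, its eigenvalues are among $1,\frac12,-1,-2$, so it is
nonsingular.
\end{ex}

\begin{ex}
\label{ex:unbalanced}
If $N-n\le r\le N$, a general $r$-dimensional subspace of $\Lambda^2B$
is spanned by decomposable vectors. Thus $\Sec_rX_{a,b}$ consists of
all $a\times N$ matrices of rank $\le r$, and it is defective for
$N-n<r<\min\{a,N\}$. These are the \emph{unbalanced} cases (compare
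\cite{aop,bbcc}). The same description settles every $r$ when
$a\ge N-n$.
\end{ex}

The unbalanced cases begin when $a$ is roughly $b^2/2$. We show that
for large $b$, Example~\ref{ex:nets} is the only defective case until
$a$ reaches a fixed fraction of this value.

\begin{thm}
\label{thm:main}
There is an absolute constant $b_0$ with the following property. If
$b\ge b_0$ and $2\le a\le b^2/2000$, then $\Sec_rX_{a,b}$ is defective
if and only if
\[
a=3,\qquad b\equiv3\bmod4,\qquad r=\tfrac14(3b-1).
\]
\end{thm}

\begin{cor}
\label{cor:rank}
For $a$ and $b$ as in Theorem~\ref{thm:main}, the generic rank is
\[
\left\lceil\frac{ab(b-1)}{2(a+2b-4)}\right\rceil,
\]
unless $a=3$ and $b\equiv3\bmod4$, in which case it is one larger.
\end{cor}

\begin{cor}
\label{cor:unique}
For $a$ and $b$ as in Theorem~\ref{thm:main} and $(r+1)(n+a)\le aN$, a
general point of $\Sec_rX_{a,b}$ lies in the span of exactly one set of
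$r$ points of $X_{a,b}$.
\end{cor}

\begin{rmk}
Theorem~\ref{thm:main} falls short of a full classification. It says
nothing about $b^2/2000<a<N-n$, and the constant $b_0$ given by the
proof is very large. Some lower bound on $b$ is necessary. For
instance, $\Sec_4X_{3,6}$ is expected to be a hypersurface, but the
matrix of Example~\ref{ex:nets} has corank at least $2$ along it and it
is defective \cite{aw}.
\end{rmk}

The proof has three parts. In Section~\ref{sec:tangent}, we translate
the problem into linear algebra and describe what happens to tangent
spaces when the $A$-coordinates of several points collide.

In Section~\ref{sec:few}, we fix $a$ and let these coordinates collide
in clusters along an elliptic normal curve in $\PP(A)$. Most of the
tangency conditions then define a semistable vector bundle, whose
cohomology is known. The others are handled by a dimension count.

In Section~\ref{sec:many}, we treat all large $a$ uniformly by moving
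the clusters to the coordinate points of $\PP(A)$. This leaves $a$
separate problems in $\Lambda^2B$. Small configurations of planes in
special position allow us to give each problem exactly the right
number of conditions. The results above are deduced at the end of that
section.

\section{Tangent spaces and their limits}
\label{sec:tangent}

This section contains the two specializations used in the paper,
together with the classical case $a=2$.

\subsection{Terracini's lemma}
For $0\ne z\in A$ and a plane $P\subset B$, the affine tangent space of
$X_{a,b}$ at $([z],P)$ is
\[
T(z,P)=z\otimes(P\wedge B)+A\otimes\Lambda^2P.
\]
It has dimension $n+a$.

\begin{defin}
For $0\le r'\le r$, let $\tau(a,r',r)$ be the dimension of
\begin{equation}
\label{eq:span}
\sum_{j\le r'}T(z_j,P_j)+\sum_{r'<j\le r}A\otimes\Lambda^2P_j
\end{equation}
for general $z_j$ and $P_j$, and put $\eps(a,r',r)=a(N-r)-r'n$. The
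codimension of \eqref{eq:span} is at least $\max\{\eps,0\}$. When
equality holds for general data, we say that $(a,r',r)$ has
\emph{maximal rank}.
\end{defin}

By Terracini's lemma \cite{zak}, $\Sec_rX_{a,b}$ is not defective if
and only if $(a,r,r)$ has maximal rank. Independence of $r$ general
tangent spaces persists when $r$ decreases, and spanning persists when
$r$ increases. So the values of $r$ that matter are the floor and the
ceiling of $aN/(n+a)$, which we call \emph{critical}. For these,
$|\eps(a,r,r)|<n+a$.

\subsection{Splitting and colliding}
The first lemma is the splitting method of \cite{aop}.

\begin{lem}
\label{lem:split}
If $r_1+r_2\le r$, then
\[
\tau(a_1+a_2,r_1+r_2,r)\ge\tau(a_1,r_1,r)+\tau(a_2,r_2,r).
\]
\end{lem}

\begin{proof}
Write $A=A_1\oplus A_2$ and put $r_i$ of the vectors $z_j$ in $A_i$.
Then \eqref{eq:span} is the direct sum of the corresponding spaces for
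$A_1$ and $A_2$.
\end{proof}

Collisions are a familiar tool in interpolation problems (see
\cite{galuppi}). We need only the following observation.

\begin{lem}
\label{lem:collide}
Let $i,j\le r'$. For any choice of the data, \eqref{eq:span} contains:
\begin{enumerate}
\item $(z_i-z_j)\otimes(P_i\wedge P_j)$.
\item $(z_i-z_j)\otimes(p\wedge q)$, whenever $p\in P_i$, $p'\in P_j$
and $(p+p')\wedge q\in\Lambda^2P_k$ for some $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds since $P_i\wedge P_j$ lies in both $P_i\wedge B$ and
$P_j\wedge B$. The vector in (2) equals
$z_i\otimes(p\wedge q)+z_j\otimes(p'\wedge q)-z_j\otimes((p+p')\wedge q)$.
\end{proof}

We will let the $z_j$ depend on a parameter $t$. If vectors $v_k(t)$
lie in \eqref{eq:span} for $t\ne0$ and have limits as $t\to0$, then the
span of the limits has dimension at most $\tau(a,r',r)$ by
semicontinuity.

\subsection{Pencils}

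\begin{prop}
\label{prop:pencils}
No secant variety of $X_{2,b}$ is defective.
\end{prop}

\begin{proof}
For $r\le b/2$, take disjoint coordinate planes $P_j$ and pairwise
independent $z_j$. Each monomial of $\Lambda^2B$ involves at most two
of the planes, so the tangent spaces are independent. For even $b$,
they span when $r=b/2$. For $b=2k+1$, a general pencil has the
Kronecker form
\[
\textstyle\sum_{i=1}^k\bigl(x\otimes(u_i\wedge v_i)+
y\otimes(u_i\wedge v_{i+1})\bigr)
\]
by \cite{thompson}. This is the tensor that multiplies binary forms of
degrees $1$ and $k-1$. By interpolation, it is a sum of $k+1$
decomposable tensors.
\end{proof}

\section{Systems with few forms}
\label{sec:few}

In this section $a\ge3$ is fixed, and $b$ is always assumed to be
sufficiently large in terms of $a$. We write $\eps=\eps(a,r,r)$ and
$\kappa=ab-4r$. We will prove the following.

\begin{thm}
\label{thm:few}
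Suppose that $a\ge4$ and $0<\kappa\le a^2$, or that $a=3$,
$-3\le\kappa\le9$ and $\kappa\ne1$. Then $(a,r,r)$ has maximal rank.
\end{thm}

\subsection{Clusters on an elliptic curve}
Fix an elliptic normal curve $E\subset\PP(A)$, so that $A^*=H^0(L)$ for
a line bundle $L$ of degree $a$. We use the following facts about
bundles on $E$ (see \cite{atiyah,tu}).
\begin{itemize}
\item Indecomposable bundles are semistable, and tensor products of
semistable bundles are semistable.
\item A semistable bundle has $h^0=0$ if its slope is negative and
$h^0=\deg$ if its slope is positive. It is globally generated if its
slope exceeds $1$.
\item The sections of a semistable bundle of slope $0<\mu<1$ generate a
trivial subbundle whose quotient is semistable of slope $\mu/(1-\mu)$
(apply \cite[Lemma 15]{atiyah} to each indecomposable summand).
\item The moduli stack of bundles of given rank and determinant is
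smooth and irreducible, and its semistable locus is open and dense.
\end{itemize}

Choose integers $\ell\ge2a$ and $\rho_0$, depending only on $a$, such
that
\begin{equation}
\label{eq:constants}
\begin{gathered}
\lambda:=(\ell-2a+1)^2-a\ge3a^2(\ell+1),\\
\rho_0/3-a^2\ge\ell+(\ell-2a+1)^2.
\end{gathered}
\end{equation}
Write $r=\ell_1+\dots+\ell_m$ with $\ell_i\in\{\ell,\ell+1\}$. Pick
distinct points $z_1,\dots,z_m\in E$, regarded also as vectors, and
let $\langle z_i,w_i\rangle\subset A$ be the tangent line of $E$ at
$z_i$. Take general subspaces $B_i\subset B$ of dimension $2\ell_i$ and
general planes $P_{i1},\dots,P_{i\ell_i}\subset B_i$, so that
$B_i=\bigoplus_jP_{ij}$.

Apply Lemma~\ref{lem:collide}(1) to the points $(z_i+jtw_i,P_{ij})$ and
let $t\to0$. We see that $\tau(a,r,r)$ is at least the dimension of
\begin{equation}
\label{eq:ellspan}
\sum_i\bigl(z_i\otimes(B_i\wedge B)+w_i\otimes\Lambda^2B_i\bigr)
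+\sum_{i,j}A\otimes\Lambda^2P_{ij}.
\end{equation}

Let $\cG\supset B\otimes\cO_E$ be the sheaf of sections that have at
most a simple pole at each $z_i$, with residue in $B_i$. This is a
bundle of rank $b$, determinant $\cO_E(\sum2\ell_iz_i)$ and slope
$a/2-\delta$, where $\delta=\kappa/2b$. Note that
$B_i\subset H^0(\cG(-z_i))$.

A form $\omega\in A^*\otimes\Lambda^2B^*$ annihilates the first sum in
\eqref{eq:ellspan} exactly when $\omega(B_i,B)$ vanishes at $z_i$ and
$\omega(B_i,B_i)$ vanishes doubly there, for all $i$. This says that
$\omega$ belongs to
\[
H=H^0(\Lambda^2\cG^*\otimes L).
\]
Every $\omega\in H$ gives a skew-symmetric pairing
\begin{equation}
\label{eq:pairing}
H^0(\cG(-z_i))\times H^0(\cG(-z_i))\longrightarrow H^0(L(-2z_i))
\cong\CC^{a-2}.
\end{equation}
The annihilator $\Omega$ of \eqref{eq:ellspan} consists of those
$\omega\in H$ for which every $P_{ij}$ is isotropic for
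\eqref{eq:pairing}. We must show that $\dim\Omega\le\max\{\eps,0\}$.

\subsection{Genericity}
We first check that $\cG$ is a general bundle, and that many of the
$B_i$ can be moved while $\cG$ stays fixed. Put
$m_0=\lfloor b/(4\ell+4)\rfloor$.

\begin{lem}
\label{lem:versal}
Let $B'$ have dimension $b'>10d$, and let $B_j'\subset B'$ be general
subspaces of dimensions at most $d$, with $\sum\dim B_j'\ge1.4\,b'$.
Form a bundle $\cG'$ as above, using fixed distinct points $z_j$. Then
the map from the product of Grassmannians to the stack of bundles with
fixed determinant is smooth at $(B_j')$.
\end{lem}

\begin{proof}
We claim that $(B',(B_j'))$ is indecomposable. Suppose that
$B'=V_1\oplus V_2$, where $0<v=\dim V_1\le b'/2$, and that each $B_j'$
is the sum of subspaces of $V_1$ and $V_2$ of dimensions $x_j$ and
$y_j$. Since the $B_j'$ span $B'$, the numbers $x=\sum x_j-v$ and
$y=\sum y_j-(b'-v)$ are nonnegative, and $x+y\ge0.4\,b'$. The tuples
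admitting such a decomposition have codimension at least
\begin{multline*}
\textstyle\sum_j\bigl(x_j(b'-v-y_j)+y_j(v-x_j)\bigr)-2v(b'-v)\\
\ge(b'-v-2d)x+vy-2dv\ge v(0.2\,b'-2d)>0.
\end{multline*}
This proves the claim. If a general representation of a quiver is
indecomposable, then its endomorphisms are scalars \cite{kac}. Hence
only scalars preserve all of the $B_j'$.

Under Serre duality, an endomorphism $\phi$ of $\cG'$ pairs with the
Kodaira-Spencer class of $\xi\in\Hom(B_j',B'/B_j')$ to give the residue
of $\mathrm{tr}(\phi\xi)$ at $z_j$. The only possible pole of $\phi$ at
$z_j$ is a simple one with residue in $\Hom(B'/B_j',B_j')$. So if
$\phi$ is orthogonal to all of these classes, it is a constant
endomorphism of $B'$. It preserves the $B_j'$ and is therefore scalar.
Thus the Kodaira-Spencer map is onto the trace zero part of
$H^1(\mathcal{E}nd\,\cG')$.
\end{proof}

Since $2r\ge1.4\,b$, the lemma shows that $\cG$ is general among the
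bundles with its rank and determinant. In particular, it is semistable.

\begin{lem}
\label{lem:free}
Let $I\subset\{1,\dots,m\}$ with $|I|\le m_0$. Let $\mathfrak M_I$ be
the irreducible stack of semistable bundles $\cG$ of the above rank and
determinant, together with subspaces $B_i\subset H^0(\cG(-z_i))$ of
dimension $2\ell_i$ for $i\in I$. Then the rational map
$\prod_{i=1}^m\Gr(2\ell_i,B)\dashrightarrow\mathfrak M_I$ is dominant.
\end{lem}

\begin{proof}
At the image of a general tuple,
$\cS=\bigoplus_{i\in I}B_i\otimes\cO_E(z_i)$ is a subbundle of $\cG$.
The quotient is the bundle built from $B'=B/\bigoplus_{i\in I}B_i$ and
the images of the $B_j$ with $j\notin I$. Since $\dim B'\ge b/2$,
Lemma~\ref{lem:versal} applies to it. So on a nonempty open subset of
$\mathfrak M_I$, the sheaf $\cS$ is a subbundle and $\cG/\cS$ contains
a copy of $B'\otimes\cO_E$ with cokernel
$\bigoplus_{j\notin I}\CC_{z_j}^{2\ell_j}$.

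At any point of this subset, the sections $B'$ lift to $\cG$, because
$H^1(\cS)=0$. Together with the $B_i$, $i\in I$, the lifts give an
inclusion $\cO_E^b\subset\cG$ with cokernel
$\bigoplus_{i=1}^m\CC_{z_i}^{2\ell_i}$. Hence the point is in the image.
\end{proof}

\subsection{Ranks of forms}
Assume that $0<\kappa\le a^2$, and let $\cG$ be any semistable bundle
of rank $b$ and degree $2r$. The \emph{rank} of $\omega\in H$ is its
generic rank as a map $\cG\to\cG^*\otimes L$. For a nonzero functional
$\nu$ on $H^0(L(-2z_i))$, let $\omega_\nu$ be the composition of
\eqref{eq:pairing} with $\nu$.

\begin{lem}
\label{lem:ranks}
Let $0\ne\omega\in H$ have rank $\rho$.
\begin{enumerate}
\item Every $\omega_\nu$ has rank at least $\rho/3-\kappa$.
\item If $a\ge4$ and $\rho\le\rho_0$, then \eqref{eq:pairing} is nonzero
for every $i$.
\item The forms of rank at most $\rho_0$ make up a subset of $\PP(H)$
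of dimension at most $d_0$, where $d_0$ depends only on $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=z_i$ and let $\cI$ be the image of $\omega$. Since $\cG$ and
$\cG^*\otimes L$ are semistable, the Harder-Narasimhan slopes of $\cI$
lie between $a/2-\delta$ and $a/2+\delta$. Let $\cJ\subset\cI(-z)$ be
generated by the image of $H^0(\cG(-z))$, and let $j$ be its rank.

If $a\ge5$, then $\cG(-z)$ is globally generated and $j=\rho$. If
$a\le4$, then $\cG(-z)$ has slope $\mu=a/2-1-\delta\in(0,1)$, and
$\cI(-z)/\cJ$ is a quotient of a semistable bundle of slope
$\mu/(1-\mu)$. As $\deg\cJ\ge0$, we obtain
\[
(\rho-j)\frac{\mu}{1-\mu}\le\rho\,(a/2-1+\delta).
\]
For $a=3$ this gives $0.9(\rho-j)\le0.6\rho$, and for $a=4$ it gives
$\rho-j\le2\delta\rho$. Thus $j\ge\rho/3$ in all cases, and $j=\rho$
under the hypotheses of (2). When $j=\rho$, the sections of $\cG(-z)$
span the generic fiber of $\cG/\ker\omega$, on which $\omega$ is
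nondegenerate. This proves (2).

For (1), Serre duality identifies $\nu$ with a nonsplit extension
\[
0\to\cO_E\to\cE\to L(-2z)\to0,
\]
and $\omega_\nu$ with the composition
\[
H^0(\cG(-z))\xrightarrow{\ \omega\ }H^0(\cG^*\otimes L(-z))
\xrightarrow{\ \partial\ }H^1(\cG^*(z)).
\]
The first map has rank at least $j$, and $\ker\partial$ is the image of
$H^0(\cG^*(z)\otimes\cE)$. If $\cE$ is semistable, then
$\cG^*(z)\otimes\cE$ is semistable of degree $\kappa$. Hence
$\dim\ker\partial\le\kappa$, and (1) follows.

Otherwise $\cE$ has a line subbundle $M$ of degree greater than
$(a-2)/2$. Then $M=L(-2z-Z)$ for an effective divisor $Z\ne0$, which
forces $a\ge5$. The bundle $\cG^*(z)\otimes(\cE/M)$ has slope at most
$\delta-\frac12<0$, so every element of $\ker\partial$ vanishes at a
point $p\in Z$. By global generation, the rank of $\omega_\nu$ is at
least the rank of $\omega$ at $p$. The colength of $\cI$ in its
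saturation is at most $2\delta\rho\le\kappa$, so this rank is at least
$\rho-\kappa$.

For (3), we may assume that $\delta<1/(2\rho_0)$. Then $\cI$ is
semistable of slope $a/2$, and so it varies in a bounded family
independent of $b$. Both $\Hom(\cG,\cI)$ and $\Hom(\cI,\cG^*\otimes L)$
have dimension $\rho\kappa/2$, and (3) follows.
\end{proof}

We say that $B_i$ is \emph{bad} for $\omega$ if some $\omega_\nu$ has
rank less than $2a$ on $B_i$.

\begin{lem}
\label{lem:bad}
Let $\omega\in H$.
\begin{enumerate}
\item If $\omega$ has rank greater than $\rho_0$, then the bad
subspaces have codimension at least $\lambda$ in
$\Gr(2\ell_i,H^0(\cG(-z_i)))$.
\item If $B_i$ is not bad, then the planes isotropic for
\eqref{eq:pairing} have codimension at least $a-2$ in $\Gr(2,B_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we work with ordered bases, whose first $2\ell$ vectors we
call $p_1,\dots,p_\ell,q_1,\dots,q_\ell$. Fix $\nu$. By
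Lemma~\ref{lem:ranks}(1) and \eqref{eq:constants}, the $p_k$ are
independent modulo $\ker\omega_\nu$ outside a set of codimension at
least $(\ell-2a+1)^2$. When they are, the matrix
$(\omega_\nu(p_k,q_l))$ is a surjective linear function of the $q_l$,
so it has rank less than $2a$ in codimension $(\ell-2a+1)^2$. Letting
$[\nu]$ vary in $\PP^{a-3}$ gives (1).

For (2), the union of the kernels of the $\omega_\nu|_{B_i}$ has
codimension at least $2a-(a-3)$ in $B_i$. For $p$ outside this union,
$\omega(p,q)=0$ imposes $a-2$ independent linear conditions on
$q\in B_i$.
\end{proof}

The codimension in (2) is a version of the geometric rank of
\cite{kmz}. We now add up these codimensions over all of the planes.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The bundle $\Lambda^2\cG^*\otimes L$ is semistable of degree
\[
aN-2r(b-1)=\tfrac12(b-1)\kappa=\eps+r(a-2).
\]
If $\kappa<0$, then $H=0$. If $\kappa=0$, then $a=3$ and $4$ divides
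$b$. Here $H=0$ for a direct sum of stable bundles of rank $2$ and
degree $3$ whose determinants are general subject to their product. By
Lemma~\ref{lem:versal}, $H=0$ for our $\cG$ as well.

Now let $\kappa>0$, so that $\dim H=\eps+r(a-2)<a^2b/2$. By
\eqref{eq:constants}, we have $\lambda m_0>\dim H$.
Lemma~\ref{lem:free} allows us to regard any $m_0$ of the $B_i$ as
general subspaces of the $H^0(\cG(-z_i))$. Hence Lemmas~\ref{lem:ranks}
and~\ref{lem:bad}(1) have the following consequences.
\begin{itemize}
\item For $|I|\le m_0$, the forms of rank $>\rho_0$ for which all
$B_i$, $i\in I$, are bad have codimension at least $\lambda|I|$ in
$\PP(H)$. In particular, there are none when $|I|=m_0$.
\item If $a\ge4$, then for every nonzero form of rank $\le\rho_0$, the
pairing \eqref{eq:pairing} vanishes identically on at most $d_0$ of the
$B_i$.
\end{itemize}

Fix the $B_i$, put $\Pi=\prod_i\Gr(2,B_i)^{\ell_i}$, and let
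$\Sigma\subset\PP(H)\times\Pi$ be the locus where every $P_{ij}$ is
isotropic. The general fiber of $\Sigma\to\Pi$ is $\PP(\Omega)$. By
Lemma~\ref{lem:bad}(2), the part of $\Sigma$ lying over forms of rank
$>\rho_0$ with exactly $k$ bad subspaces has dimension at most
\[
(\dim H-1-\lambda k)+\dim\Pi-(a-2)\bigl(r-(\ell+1)k\bigr)
\le\dim\Pi+\eps-1.
\]
The part lying over forms of rank $\le\rho_0$ remains. If $a\ge4$, its
dimension is at most $d_0+\dim\Pi-(m-d_0)<\dim\Pi$. If $a=3$, its
dimension is at most $\dim\Pi+d_0$. In this case $\kappa\ge2$, so that
\[
\eps=\tfrac14\bigl(\kappa(2b-1)-3b\bigr)\ge\tfrac14(b-2)>d_0.
\]
In all cases $\dim\Omega\le\max\{\eps,0\}$, as required.
\end{proof}

\section{Systems with many forms}
\label{sec:many}

From now on, $b$ is assumed to exceed a sufficiently large absolute
constant. Our aim is the following result.

\begin{thm}
\label{thm:many}
If $11000\le a\le b^2/2000$ and $r$ is critical, then $(a,r,r)$ has
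maximal rank.
\end{thm}

\subsection{Slices}
We begin with a standard argument from algebraic shifting.

\begin{lem}
\label{lem:borel}
Let $\dim B'\le b$ and let $K\subset\Lambda^2B'^*$ be a subspace with
$\dim K>kb$. Then for a general linear map $\CC^k\to B'$, the
restriction $K\to\Lambda^2(\CC^k)^*$ is surjective.
\end{lem}

\begin{proof}
Surjectivity is an open condition, so we may replace $K$ by a
Borel-fixed point in the closure of its $GL(B')$-orbit. Then $K$ is
spanned by a set of monomials $x_i\wedge x_j$ that is closed under
lowering indices. One of them has $k\le i<j$, since $\dim K>kb$. Hence
$K$ contains all monomials with $i<j\le k$.
\end{proof}

Consider a triple $(a,r',r)$ with $a\ge5$, and write
$\eps=\eps(a,r',r)$ and $s=\lfloor r'/a\rfloor$. Assume that $4s\le b$.
For $\beta\in\ZZ/a\ZZ$, define
\begin{gather*}
s_\beta=\Bigl\lfloor\frac{\beta r'}a\Bigr\rfloor-
\Bigl\lfloor\frac{(\beta-1)r'}a\Bigr\rfloor,\quad
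\eps_\beta=\Bigl\lfloor\frac{\beta\eps}a\Bigr\rfloor-
\Bigl\lfloor\frac{(\beta-1)\eps}a\Bigr\rfloor,\quad
M_\beta=4\binom{s_\beta}2,\\
x_\beta=n+4\binom{s+1}2-M_\beta+
n\Bigl\lfloor\frac{\beta r'}a\Bigr\rfloor+
\Bigl\lfloor\frac{\beta\eps}a\Bigr\rfloor-\beta(N-r).
\end{gather*}
Since $nr'+\eps=a(N-r)$, the last three terms add up to an integer in
$[-n,0]$ that depends only on $\beta$ modulo $a$. Thus
$0\le x_\beta\le n+4s\le3b$. Using the identity
$N-\binom{b-2s_\beta}2=s_\beta(n+1)-M_\beta$, we also find that
\begin{equation}
\label{eq:balance}
c_\beta:=r-s_\beta+M_{\beta-1}+x_{\beta-1}-x_\beta
=\binom{b-2s_\beta}2-\eps_\beta.
\end{equation}
One should think of $x_\beta$ as the number of additional conditions
that must be passed from the $\beta$th copy of $\Lambda^2B$ to the
next.

Partition $\{1,\dots,r'\}$ into sets $S_\beta$ of sizes $s_\beta$.

\begin{defin}
A \emph{model} consists of the following data.
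\begin{itemize}
\item A vector space $W$ with planes $Q_1,\dots,Q_r$, such that each
$W_\beta=\sum_{j\in S_\beta}Q_j$ has dimension $2s_\beta$.
\item A partition of each $S_\beta$ into \emph{groups}.
\item For each $\beta$, a list of \emph{marked} vectors $p\wedge q$.
For each of them there must be indices $i,j$ in different groups of
$S_\beta$ and an index $k$ such that $p\in Q_i$ and
$(p+p')\wedge q\in\Lambda^2Q_k$ for some $p'\in Q_j$.
\end{itemize}
Given a model, let $D_\beta\subset\Lambda^2(W/W_\beta)$ be spanned by
the images of:
\begin{enumerate}
\item all $\Lambda^2Q_k$;
\item $Q_i\wedge Q_j$, for $i,j$ in different groups of $S_{\beta-1}$;
\item $Q_i\wedge Q_j$, for $i\ne j$ in the same group of $S_{\beta-2}$;
\item the marked vectors of $\beta-1$.
\end{enumerate}
\end{defin}

\begin{lem}
\label{lem:model}
Suppose that for every $\beta$ there is a linear map
$W/W_\beta\to\CC^{b-2s_\beta}$ taking $D_\beta$ to a subspace of
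$\Lambda^2\CC^{b-2s_\beta}$ of codimension at most
$\max\{\eps_\beta,0\}$. Then $(a,r',r)$ has maximal rank.
\end{lem}

\begin{proof}
Let $\phi:W\to B$ be general and put $P_j=\phi(Q_j)$. Each induced map
$W/W_\beta\to B/\phi(W_\beta)$ is then general, so it has the stated
property. Let $(e_\beta)$ be a basis of $A$. If $j$ lies in the $g$th
group of $S_\beta$, put
\[
z_j=e_\beta+gt\,e_{\beta+1}+jt^2e_{\beta+2}.
\]
As $t\to0$, Lemma~\ref{lem:collide} shows that the limit of
\eqref{eq:span} contains $e_\beta\otimes\widetilde D_\beta$ for every
$\beta$, where $\widetilde D_\beta\subset\Lambda^2B$ is the preimage of
the image of $D_\beta$ in $\Lambda^2(B/\phi(W_\beta))$. No two of the
$\eps_\beta$ have opposite signs, so the codimension of the limit is at
most $\sum\max\{\eps_\beta,0\}=\max\{\eps,0\}$.
\end{proof}

\subsection{Two constructions}
In both models below, $\dim D_\beta=c_\beta$, and many planes $Q_k$ are
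\emph{isolated}. This means that $Q_k$ has a complement in $W$
containing all the other planes, and that $k$ belongs to no group with
more than one element.

We define the maps of Lemma~\ref{lem:model} in stages, and write $K$
for the annihilator of the part of $D_\beta$ mapped so far. The
isolated planes with indices outside $S_{\beta-1}\cup S_\beta$ are
mapped last. If there are $\iota$ of them, then \eqref{eq:balance}
shows that
\begin{equation}
\label{eq:room}
\dim K\ge\iota+\eps_\beta
\end{equation}
at every earlier stage. Sending one of them to a general plane lowers
$\dim K$ by one unless $K=0$. Therefore \emph{it suffices to map the
rest of $D_\beta$ injectively}.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
There are two cases, according to the size of $a$.

\medskip

\noindent{\bf Case 1.} $11000\le a\le4n$. Take $r'=r$. Since $r$ is
critical,
\[
b/21\le s\le(b-1000)/4\quad\text{and}\quad|\eps_\beta|\le b.
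\]
Write $x_\beta=4\pi_{\beta-1}+g_\beta$ with $0\le g_\beta\le3$.

In $S_\beta$, choose groups of size at most $128$ that contain exactly
$\pi_\beta$ pairs in total. Every nonnegative integer is a sum of three
triangular numbers, so we can arrange that all but three of the chosen
groups have size $128$. They use at most
$2\pi_\beta/127+384\le0.012\,b+384$ indices. Every other index forms a
group by itself.

Next, for each $\beta$, choose $g_\beta$ triples of indices
$i,j\in S_\beta$, $k\in S_{\beta+3}$, all disjoint from each other and
from the chosen groups. Give each triple its own space with basis
$p,p',u,u',q$, and put
\[
Q_i=\langle p,u\rangle,\qquad Q_j=\langle p',u'\rangle,\qquad
Q_k=\langle p+p',q\rangle.
\]
Mark $p\wedge q$ for $\beta$. Give every remaining index its own plane,
and let $W$ be the direct sum of all these spaces. Thus $W$ is a direct
sum of \emph{pieces} of dimension at most $256$, one for each group of
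size at least $2$, each triple and each isolated plane. At least $s/2$
indices of each $S_\beta$ are isolated, and $W/W_\beta$ is the direct
sum of the images of the pieces.

Modulo $W_\beta$, the line $\Lambda^2Q_k$ vanishes for $k\in S_\beta$
and for the last index of each triple chosen for $\beta$. The other
generators of $D_\beta$ are independent. Indeed, $W_{\beta-1}$ and
$W_{\beta-2}$ inject into $W/W_\beta$, so this only needs to be checked
inside the piece of one triple. There it holds because
$\Lambda^2(Q_i+Q_j)$, $(p+p')\wedge q$ and $p\wedge q$ are independent,
while $p\wedge u$ and $p'\wedge u'$ stay independent modulo $Q_k$.
Hence
\[
\dim D_\beta=(r-s_\beta-g_\beta)+(M_{\beta-1}-4\pi_{\beta-1})
+4\pi_{\beta-2}+g_{\beta-1}=c_\beta.
\]

The pieces involving an index of $S_{\beta-1}$ have total dimension at
most $2s+14\le b-2s_\beta$. Map the sum of their images injectively.
Each remaining generator of $D_\beta$ lies in the exterior square of
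the image of a single piece. By \eqref{eq:room}, until we reach the
isolated planes we have
\[
\dim K\ge(a-2)s/2-b>256\,b.
\]
So Lemma~\ref{lem:borel} lets us map the remaining groups and triples
one at a time, preserving injectivity. Lemma~\ref{lem:model} finishes
this case.

\medskip

\noindent{\bf Case 2.} $4n<a\le b^2/2000$. Put $u=N-r$, so that
$900n\le u\le N/5+1$. Write $a=kn+a''$ with $n\le a''<2n$. We have
\[
\eps(n,u,r)=0,\qquad\eps(a'',r-ku,r)=\eps(a,r,r).
\]
By Lemma~\ref{lem:split}, it is enough to show that these two triples
have maximal rank. Let $(a',r',r)$ be either one, and apply the
notation of the previous subsection to it. Since
$|r'/a'-u/n|\le(n+a)/n^2<1$, we get
\[
898\le s\le b/19,\qquad r-r'\ge N/3,\qquad|\eps_\beta|\le b.
\]

All groups will be singletons. Put $h=\lfloor b/100\rfloor$, and color
$\ZZ/a'\ZZ$ with three colors so that neighbors have different colors.
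We start a basis of $W$ with vectors $q_1,\dots,q_h$ and with vectors
called \emph{centers}. For each color, there are $400$ centers of
weight $h$ and one center of each weight $1,\dots,h-1$. To a center $f$
of weight $\theta$, attach the planes
\[
\langle f,q_1\rangle,\dots,\langle f,q_\theta\rangle,
\]
using indices greater than $r'$. This takes fewer than $b^2/1000$
indices in all.

For each $\beta$, choose at most $400$ distinct centers of the color of
$\beta$ whose weights add up to $x_\beta$. For each chosen center $f$,
of weight $\theta$, take two unused indices $i,j\in S_\beta$ and three
new basis vectors $p,v,v'$. Put
\[
Q_i=\langle p,v\rangle,\qquad Q_j=\langle f-p,v'\rangle,
\]
and mark $p\wedge q_1,\dots,p\wedge q_\theta$ for $\beta$. All other
planes are isolated, so that $\iota\ge N/4$.

Modulo $W_\beta$, the line $\Lambda^2Q_k$ vanishes for $k\in S_\beta$
and for the $x_\beta$ planes attached to the centers chosen for
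$\beta$. The coloring ensures that $W_{\beta-1}\cap W_\beta=0$. The
other centers and all of the vectors $q_l$, together with the basis
vectors introduced outside $S_\beta$, are independent modulo $W_\beta$.
So the other generators of $D_\beta$ are independent, and again
$\dim D_\beta=c_\beta$.

The span of $W_{\beta-1}$, the centers and the $q_l$ has dimension at
most $2s+4h+1202\le b-2s_\beta$. Map its image in $W/W_\beta$
injectively. Apart from isolated planes, what is left are the pairs
$\langle p,v\rangle,\langle f-p,v'\rangle$ belonging to the other sets
$S_\gamma$, where the image of $f$ has already been fixed.

We treat these pairs one at a time. By \eqref{eq:room}, $\dim K>3b$.
Lemma~\ref{lem:borel} then shows that contraction with a general vector
has rank at least $2$ on $K$. Choose the image of $p$ so that this
holds for both $p$ and $f-p$. For general images of $v$ and $v'$, the
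vectors $p\wedge v$ and $(f-p)\wedge v'$ impose two independent
conditions on $K$. Injectivity is thus preserved, and
Lemma~\ref{lem:model} applies.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed case is defective by Example~\ref{ex:nets}.
Proposition~\ref{prop:pencils} covers $a=2$, and
Theorem~\ref{thm:many} covers $a\ge11000$. For each of the finitely
many other values of $a$, a critical $r$ satisfies
\[
\Bigl|\kappa-\frac{ab(a-2)}{2b+a-4}\Bigr|<4.
\]
When $a\ge5$ and $b$ is large, this gives $0<\kappa\le a^2$. When
$a=4$, the only critical value is $r=b-1$, with $\kappa=4$. When $a=3$,
we get $-2\le\kappa\le5$, and $\kappa=1$ occurs precisely in
Example~\ref{ex:nets}. There the two neighboring values of $r$ have
$\kappa=5$ and $\kappa=-3$. So Theorem~\ref{thm:few} covers everything
that remains.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:rank} and~\ref{cor:unique}]
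The first is immediate from Theorem~\ref{thm:main}. For the second, we
use a theorem of Massarenti and Mella \cite{mm}. It states that a
general point of $\Sec_rX$ has a unique decomposition if
$X\subset\PP^M$ is irreducible and nondegenerate, its Gauss map is
generically finite, $(r+1)\dim X+r\le M$, and $\Sec_{r+1}X$ is not
defective. The Gauss map of $X_{a,b}$ is finite because $X_{a,b}$ is
smooth and not linear \cite{zak}. The other conditions follow from
$(r+1)(n+a)\le aN$ and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
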